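\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\ID}{\operatorname{ID}}
\newcommand{\Hubs}{\texttt{Hubs}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}

\title{Distributed Triangle Detection without Expander Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Pettie, and Zhang proved that Triangle Detection, Counting, and Enumeration take $\tilde{O}(n^{1/2})$ rounds in the \CONGEST{} model. Their algorithm and its faster successors decompose the network into expanders and run a routing scheme inside each one. We give a short, self-contained proof that needs neither step.

Every vertex launches a heavy-tailed random number of short random walks, and adjacency lists travel back along the walks. In any graph, this brings together the lists of the two endpoints for an expected $\Omega(1/\log n)$ fraction of the edges. The analysis uses a pigeonhole argument and the inequalities of Markov, Chebyshev, and Chernoff. A variant runs in $\tilde{O}(n^{1/3})$ rounds, matching the near-optimal bound of Chang and Saranurak.
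\end{abstract}

\section{Introduction}

This paper is about finding triangles in a network of limited bandwidth. Any vertex that holds the adjacency lists of both $u$ and $v$ can list the triangles on the edge $\{u,v\}$. The difficulty is to bring such pairs of lists together without overloading a link.

\paragraph{The \CONGEST{} Model.}
The network is a simple graph $G=(V,E)$ on $n$ vertices. A vertex $v$ knows $n$, has a unique $O(\log n)$-bit identifier $\ID(v)$, and has private random bits. In one synchronous round, $O(\log n)$ bits can cross each edge in each direction. Local computation is free. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-c}$, where $c$ is any constant fixed in advance.

\paragraph{Distributed Triangle Detection.}
The problem has three standard versions.
\begin{description}
\item[Detection.] Some vertex answers ``yes'' if and only if $G$ has a triangle.
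\item[Counting.] The vertices output numbers whose sum is the number of triangles.
\item[Enumeration.] The vertices output lists whose union is the set of triangles.
\end{description}
A triangle may be reported by a vertex outside it. Our algorithms report every triangle \emph{exactly once}, which solves all three versions.

Izumi and Le Gall~\cite{IL17} gave the first sublinear algorithms and showed that Enumeration needs $\Omega(n^{1/3}/\log n)$ rounds; see also~\cite{PRS18}. Chang, Pettie, and Zhang~\cite[Theorem~4]{CPZ19} solved all three versions in $\tilde{O}(n^{1/2})$ rounds. Chang and Saranurak~\cite{CS19,CPSZ21} then reached $\tilde{O}(n^{1/3})$.

\paragraph{Expander Decomposition and Routing.}
Every algorithm we know of with $\tilde{O}(n^{1/2})$ or fewer rounds has two large components. One splits the graph into pieces of high conductance. The other delivers messages inside a piece by a hierarchical routing scheme such as that of Ghaffari, Kuhn, and Su~\cite{GKS17,GL18}. The simplest version we know takes the first component from Chen, Meierhans, Probst Gutenberg, and Saranurak~\cite{CMPS24}. It still needs a cut-matching game, a parallel flow algorithm, a trimming procedure, and the routing hierarchy.

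We prove the triangle theorem of~\cite{CPZ19} without either component (Theorem~\ref{th:main}). In particular, we neither use nor reprove the graph partition of that paper. Our algorithm finds no cuts, builds no trees, and never sends a message to a prescribed distant address. The only outside facts we use are standard tail bounds. With somewhat more work the method gives $\tilde{O}(n^{1/3})$ rounds (Theorem~\ref{th:third}).

\subsection{Technical Overview}

Consider a graph with $k$ vertices and degrees $d(\cdot)$, and let $M(u,x)$ be the probability that a short random walk from $u$ ends at $x$. Suppose $x$ launches about $g\cdot d(x)$ walks. By reversibility, about $g\cdot M(u,x)\cdot d(u)$ of them end at $u$. So once $g$ is about $1/M(u,x)$, the vertex $u$ can return its whole adjacency list to $x$, one entry per walk. We then call $x$ a \emph{hub} of $u$.

We let each $x$ draw $g$ at random with $\Pr[g\ge j]=1/j$, truncated at $\tilde{O}(k)$. Then $x$ is a hub of both $u$ and $v$ with probability about $\min\{M(u,x),M(v,x)\}$. The sum of these minima over $x$ is the \emph{overlap} of the two walk distributions. In every graph, an average edge has overlap $\Omega(1/\log n)$. This fact takes the place of expansion. We list the triangles on the edges whose endpoints share a hub, delete those edges, and repeat.

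The walks put a load of $\tilde{O}(1)$ on each edge in expectation, but a single large $g$ can contribute $\tilde{O}(k)$. We therefore color the vertices with $\sqrt{n}$ colors and treat each triple of colors as a separate graph. Each such graph has $O(\sqrt n)$ vertices, and each edge lies in about $\sqrt n$ of them. The total expected load and the largest single contribution are then both $\tilde{O}(\sqrt n)$, so a Chernoff bound applies.

\subsection{Additional Related Works}

Several ingredients come from earlier work. Splitting the problem by triples of colors is due to Dolev, Lenzen, and Peled~\cite{DLP12}; random colors are used in~\cite{PRS18,CPZ19}. From~\cite{CPZ19} we take the plan of clearing a fraction of the edges and repeating, and the separate treatment of low degrees in Section~\ref{se:third}. Launching walks in proportion to degree and retracing them is a basic step in~\cite{GKS17}. The random weights are close in spirit to correlated sampling~\cite{Bro97,KT02} and to the random radii of low-diameter decompositions~\cite{LS93,MPX13}.

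It is known that entropy controls the distance between walks started at adjacent vertices; see Benjamini, Duminil-Copin, Kozma, and Yadin~\cite{BDKY15}. Lemma~\ref{le:overlap} is a weak form of this principle, proved without entropy. Fei and Rubinfeld~\cite{FR26} recently used relative entropy of walks, together with a semidefinite relaxation, to remove a decomposition from the analysis of bipartiteness testing. To our knowledge, the hub construction and its use for triangles are new.

For deterministic triangle algorithms see~\cite{CS20,CLV24,CHS24} and the survey~\cite{CH22}.

\subsection{Organization}

Section~\ref{se:hubs} describes and analyzes the hub construction. Section~\ref{se:half} deduces the $\tilde{O}(n^{1/2})$ bound, which completes the main proof. Section~\ref{se:third} gives the $\tilde{O}(n^{1/3})$ variant, and Section~\ref{se:conclusion} lists two open questions.

\section{Algorithm for Finding Hubs}\label{se:hubs}

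We begin with notation. Let $H$ be a nonempty subgraph of $G$ with at most $k\le n$ vertices, none of them isolated. It need not be connected. Write $d(v)$ for the degree in $H$ and $P$ for the transition matrix of the simple random walk on $H$. Set
\[
L=\lceil\log_2 n\rceil+2,\qquad R=8Lk,\qquad M=\frac1L\sum_{t=0}^{L-1}P^t .
\]
Since $d(x)P(x,u)$ is symmetric in $x$ and $u$, we have
\begin{equation}\label{eq:rev}
d(x)P^t(x,u)=d(u)P^t(u,x)\qquad\text{and}\qquad d(x)M(x,u)=d(u)M(u,x).
\end{equation}
We use the Chernoff bound in the following form. If $Y$ is a sum of independent random variables with values in $[0,B]$, then w.h.p.
\begin{equation}\label{eq:chernoff}
Y=O(\Exp[Y]+B\log n).
\end{equation}

\paragraph{Algorithm $\Hubs(H)$.}
Every vertex $x$ of $H$ does the following. All random choices are independent.
\begin{enumerate}
\item Draw a \emph{weight} $g_x\in\{1,\ldots,R\}$ such that $\Pr[g_x\ge j]=1/j$ for $j=1,\ldots,R$.
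\item Launch $16\,g_x\,d(x)$ tokens marked with $\ID(x)$. Each token picks $t\in\{0,\ldots,L-1\}$ uniformly, takes $t$ random walk steps in $H$, and stops.
\end{enumerate}
We call $x$ a \emph{hub} of $u$ if at least $d(u)$ tokens of $x$ stop at $u$. An edge of $H$ is \emph{covered} if its endpoints have a common hub. Note that $\Exp[g_x]=\sum_{j\le R}1/j=O(\log n)$.

\begin{theorem}\label{th:hubs}
The algorithm has the following properties.
\begin{itemize}
\item[(a)] The expected fraction of the edges of $H$ that are covered is at least $1/(32L)$.
\item[(b)] Let $\mathcal{H}$ be a family of such subgraphs, with $O(\log n)$-bit names. Suppose each edge of $G$ lies in at most $q$ of them, and its endpoints know which. W.h.p., $O((q+R)\log^2 n)$ rounds suffice to do the following for all $H\in\mathcal{H}$ at once: run $\Hubs(H)$; let every vertex tell its hubs to its neighbors in $H$; and then let every vertex $u$ send $d_H(u)$ messages of $O(\log n)$ bits to each of its hubs.
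\end{itemize}
\end{theorem}

\subsection{Covering the Edges}

Define the \emph{overlap} of two vertices by
\[
\omega(u,v)=\sum_x\min\{M(u,x),M(v,x)\}\in[0,1].
\]

\begin{lemma}[Overlap]\label{le:overlap}
For a uniformly random edge $\{u,v\}$ of $H$, we have $\Exp[\omega(u,v)]\ge 1/(4L)$.
\end{lemma}

\begin{proof}
Let $\ell=L-1$. Let $X_0,\ldots,X_\ell$ be a random walk whose start is chosen in proportion to degree, and put $a_t=P^t(X_{\ell-t},X_\ell)$. Thus $a_0=1$. Given $X_0$, the endpoints $x$ with $P^\ell(X_0,x)<1/(2n)$ have total probability at most $1/2$. So with probability at least $1/2$ we have $a_\ell\ge 1/(2n)\ge 2^{-\ell}$, and in that case $a_{t+1}\ge a_t/2$ for some $t<\ell$.

For each $t<\ell$, the pair $(X_{\ell-t-1},X_{\ell-t})$ is a uniformly random oriented edge $(u,v)$. Given this pair, $X_\ell$ has distribution $P^t(v,\cdot)$. Therefore
\begin{align*}
\frac12\le\sum_{t<\ell}\Pr[a_{t+1}\ge a_t/2]
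&=\Exp_{(u,v)}\sum_x\sum_{t<\ell}P^t(v,x)\cdot\mathbf{1}\big[P^{t+1}(u,x)\ge P^t(v,x)/2\big]\\
&\le 2\Exp_{(u,v)}\sum_x\sum_{t<\ell}\min\{P^{t+1}(u,x),P^t(v,x)\}
\;\le\; 2L\Exp_{(u,v)}[\omega(u,v)].
\end{align*}
The last inequality holds because a sum of minima is at most the minimum of the sums.
\end{proof}

\begin{lemma}[Common Hub]\label{le:common}
An edge $\{u,v\}$ is covered with probability at least $(\omega(u,v)-k/R)/4$.
\end{lemma}

\begin{proof}
Fix $x$ and let $w=\min\{M(u,x),M(v,x)\}$. We claim that $x$ is a common hub with probability at least $(w-1/R)/2$. We may assume $w>1/R$. Then $g_x\ge\lfloor 1/w\rfloor$ with probability at least $w$. Fix such a value of $g_x$, and note that $g_xw\ge 1/2$. By~\eqref{eq:rev}, the number of tokens of $x$ that stop at $u$ has mean
\[
\mu=16\,g_x\,d(x)M(x,u)=16\,g_x\,d(u)M(u,x)\ge 8d(u)\ge 8 .
\]
Its variance is at most $\mu$. By Chebyshev's inequality, it falls below $\mu/8$ with probability at most $64/(49\mu)<1/4$. The same holds for $v$, and the claim follows.

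These events are independent for different $x$, and their probabilities sum to at least $\sigma=(\omega(u,v)-k/R)/2\le 1/2$. If $\sigma>0$, one of them occurs with probability at least $1-e^{-\sigma}\ge\sigma/2$.
\end{proof}

Since $k/R=1/(8L)$, averaging Lemma~\ref{le:common} over the edges and applying Lemma~\ref{le:overlap} proves Theorem~\ref{th:hubs}(a).

\subsection{Implementation}

\begin{proof}[Proof of Theorem~\ref{th:hubs}(b)]
A token carries the name of $H$, the identifier of its origin, and its remaining number of steps. This takes $O(\log n)$ bits.

\emph{Moving the tokens.} Fix a step $s\ge 1$ and an oriented edge $(a,b)$. Given the weights, the expected number of tokens that cross $(a,b)$ in step $s$ is at most
\[
\Lambda=\sum_{H\ni\{a,b\}}\sum_x 16\,g_{H,x}\,d_H(x)\,\frac{P_H^{s-1}(x,a)}{d_H(a)}
=\sum_{H\ni\{a,b\}}\sum_x 16\,g_{H,x}\,P_H^{s-1}(a,x),
\]
by~\eqref{eq:rev}. The terms are independent and lie in $[0,16R]$. Rows of $P_H^{s-1}$ sum to $1$, so $\Exp[\Lambda]=O(q\log n)$. By~\eqref{eq:chernoff}, $\Lambda=O((q+R)\log n)$ w.h.p. Given the weights, the tokens move independently, so by~\eqref{eq:chernoff} again the actual load is $O((q+R)\log n)$ w.h.p. We allot this many rounds to each of the $L-1$ steps and take a union bound over edges and steps.

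\emph{Exchanging hubs.} By Markov's inequality and~\eqref{eq:rev}, $x$ is a hub of $u$ in $H$ with probability at most $16\Exp[g_{H,x}]M_H(u,x)$. These events are independent over the pairs $(H,x)$. Summed over all $x$ and all $H$ containing a given edge at $u$, their probabilities total $O(q\log n)$. By~\eqref{eq:chernoff}, $u$ sends $O(q\log n)$ messages over that edge w.h.p.

\emph{Sending to hubs.} Each vertex records the edge and round in which each token arrived and left. Replaying the rounds backwards returns every token to its origin. A vertex $u$ holds at least $d_H(u)$ tokens of each of its hubs, and attaches one message to each token.
\end{proof}

\section{Triangle Enumeration}

\subsection{Enumeration and Counting in $\tilde{O}(n^{1/2})$ Rounds}\label{se:half}

\begin{theorem}\label{th:main}
There is an $O(n^{1/2}\log^5 n)$-round \CONGEST{} algorithm that, w.h.p., reports every triangle of $G$ exactly once. In particular it solves Triangle Detection, Counting, and Enumeration.
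\end{theorem}

\begin{proof}
Let $q=\lceil\sqrt n\rceil$. Every vertex picks one of $q$ colors uniformly at random, appends it to its identifier, and tells its neighbors. A \emph{triple} is a multiset of three colors. The \emph{type} of an edge or a triangle is the multiset of the colors of its vertices. For a triple $\tau$, let $H_\tau$ be the graph formed by the edges whose type is contained in $\tau$. Each edge lies in exactly $q$ of these graphs, and each triangle of type $\tau$ lies in $H_\tau$. By~\eqref{eq:chernoff}, w.h.p.\ every $H_\tau$ has at most $k=O(\sqrt n)$ vertices. Fix such a coloring.

\paragraph{Algorithm.}
We run $O(\log^2 n)$ phases. In each phase, every nonempty $H_\tau$ does the following.
\begin{enumerate}
\item[(i)] Run $\Hubs(H_\tau)$ and exchange hubs between neighbors. \emph{Label} each covered edge with the common hub of its endpoints that has the smallest identifier.
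\item[(ii)] Every vertex sends its edges in $H_\tau$, with their labels, to each of its hubs.
\item[(iii)] A vertex $x$ reports a triangle of type $\tau$ if it has just received all three edges, at least one of them is labeled, and the lexicographically first labeled one has label $x$.
\item[(iv)] Delete the covered edges from $H_\tau$, and drop isolated vertices. Other graphs of the family are unaffected.
\end{enumerate}

\paragraph{Analysis.}
A triangle of type $\tau$ can be reported only in the first phase in which one of its edges is covered in $H_\tau$. In that phase, let $\{u,v\}$ be its first labeled edge and let $x$ be the label. No vertex other than $x$ may report the triangle. Since $x$ is a hub of both $u$ and $v$, it receives all three edges and does report it.

It remains to see that all edges are deleted. The graphs $H_\tau$ start with at most $qn^2$ edges in total. By Theorem~\ref{th:hubs}(a), the expected number left after $i$ phases is at most $qn^2(1-1/(32L))^i$. By Markov's inequality, w.h.p.\ none is left after $O(\log^2 n)$ phases.

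\paragraph{Round Complexity.}
The analysis above ignores bandwidth. By Theorem~\ref{th:hubs}(b), whatever happened in earlier phases, w.h.p.\ a phase fits into a fixed budget of $O((q+R)\log^2 n)=O(\sqrt n\log^3 n)$ rounds. A union bound over the phases completes the proof.
\end{proof}

\subsection{Enumeration and Counting in $\tilde{O}(n^{1/3})$ Rounds}\label{se:third}

This subsection is not needed for Theorem~\ref{th:main}. To go faster, we let tokens walk on the whole remaining graph and consult the colors only in their last step.

\begin{theorem}\label{th:third}
There is an $\tilde{O}(n^{1/3})$-round \CONGEST{} algorithm that, w.h.p., reports every triangle of $G$ exactly once.
\end{theorem}

\paragraph{Definitions.}
Now let $q=\lceil n^{1/3}\rceil$ and $R=32Ln$. We maintain a single graph $H$, initially $G$, and discard isolated vertices. The symbols $d,P,M$ refer to $H$ at the start of the current phase. A vertex $v$ is \emph{heavy} if $d(v)\ge Cq\log n$, for a large constant $C$, and \emph{light} otherwise.

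In each phase every vertex picks a fresh random color among $q$, and tells its neighbors its color and whether it is heavy. Let $N_\tau(v)$ be the set of neighbors of $v$ in $H$ whose color occurs in the triple $\tau$. By the two-sided Chernoff bound, w.h.p.\ each heavy $v$ has between $d(v)/(2q)$ and $2d(v)/q$ neighbors of each color. We fix such a coloring, so that
\begin{equation}\label{eq:colors}
d(v)/(2q)\le|N_\tau(v)|\le 6d(v)/q\qquad\text{for all heavy $v$ and all $\tau$.}
\end{equation}

\paragraph{Algorithm.}
A phase has four steps. Let $K=576$.
\begin{enumerate}
\item[(A)] Every light vertex sends its adjacency list to its neighbors. If a triangle has a light vertex, take the one with the smallest identifier; of the other two vertices, the one with the smaller identifier reports the triangle.
\item[(B)] Repeat the following $\Theta(L\log n)$ times. For every triple $\tau$, each heavy $x$ draws a weight $g_{x,\tau}\in\{1,\ldots,R\}$ as before and launches a Poisson number of tokens with mean $Kg_{x,\tau}d(x)/q^2$. A token picks $t\in\{1,\ldots,L\}$ uniformly and takes $t$ ordinary steps in $H$. It then takes a \emph{last step} from its current vertex $y$ to a uniformly random member of $N_\tau(y)$. A token that enters a light vertex is destroyed. If at least $6d(u)/q$ of these tokens stop at $u$, then $x$ becomes a \emph{$\tau$-hub} of $u$.
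\item[(C)] The endpoints of each edge exchange their $\tau$-hubs for the $q$ triples $\tau$ that contain its type. The edge is \emph{covered} if they have a common $\tau$-hub for all of these triples, and then its $\tau$-label is the smallest such hub. Each $u$ sends to each $\tau$-hub its edges to heavy members of $N_\tau(u)$, with their $\tau$-labels. By~\eqref{eq:colors} it has enough tokens to do so. Triangles of type $\tau$ are reported by rule (iii), using $\tau$-labels.
\item[(D)] Delete the covered edges and all edges with a light endpoint.
\end{enumerate}

Let $P_*$ be $P$ with the rows and columns of light vertices set to zero. Put $M_*=\frac1L\sum_{t=2}^{L+1}P_*^t$, and define $\omega_*$ from $M_*$ as $\omega$ was defined from $M$. Both $P_*$ and $M_*$ satisfy~\eqref{eq:rev}. Suppose $u$ is heavy and its color occurs in $\tau$. By~\eqref{eq:colors}, a last step goes from a heavy $y$ to $u$ with probability between $(q/6)P_*(y,u)$ and $2qP_*(y,u)$. So, given the weights, the number of tokens of $(x,\tau)$ that stop at $u$ in one repetition is Poisson with mean
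\begin{equation}\label{eq:mean}
\theta K\,g_{x,\tau}\,M_*(u,x)\,d(u)/q\qquad\text{for some }\theta\in[1/6,2].
\end{equation}

\begin{lemma}[Progress]\label{le:progress}
W.h.p., a phase deletes at least a $1/(32L^2)$ fraction of the edges of $H$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the fraction of edges with a light endpoint. We may assume $\lambda<1/(32L^2)$. Rows $u$ and $v$ of $MP^2$ have overlap at least $\omega(u,v)$, because both dominate the vector $\sum_z\min\{M(u,z),M(v,z)\}P^2(z,\cdot)$. Moreover $M_*\le MP^2$ entrywise. The mass missing from row $u$ is at most the probability that a walk of $L+1$ steps from $u$ uses an edge with a light endpoint. For $u$ chosen in proportion to degree, this is at most $(L+1)\lambda\le 2L\lambda$. Lemma~\ref{le:overlap} now gives, for a random edge,
\[
\Exp[\omega_*(u,v)]\ge\frac1{4L}-4L\lambda\ge\frac1{8L}.
\]
Since $\omega_*\le 1$, at least a $1/(16L)$ fraction of the edges have $\omega_*(u,v)\ge 1/(16L)$.

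Fix such an edge and a triple $\tau$ containing its type. Both endpoints are heavy, as their rows of $M_*$ are nonzero. If $g_{x,\tau}M_*(u,x)\ge1/2$, the mean~\eqref{eq:mean} is at least $8$ times the threshold $6d(u)/q$, which is at least $1$. The variance equals the mean. So the proof of Lemma~\ref{le:common} applies with $M_*$ in place of $M$: one repetition yields a common $\tau$-hub with probability at least $(\omega_*(u,v)-n/R)/4\ge1/(128L)$. W.h.p.\ some repetition succeeds, and a union bound over edges and triples finishes the proof.
\end{proof}

\begin{lemma}[Congestion]\label{le:congestion}
W.h.p., a phase can be implemented in $\tilde{O}(q)$ rounds.
\end{lemma}

\begin{proof}
Step (A) takes $O(q\log n)$ rounds. Consider one repetition of (B), with all last steps scheduled together at the end. Given the weights, the load on an oriented edge $(a,b)$ is Poisson. By~\eqref{eq:rev} and~\eqref{eq:colors}, its mean in ordinary step $s$ and in the last step is at most
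\[
\sum_{\tau}\sum_x\frac{Kg_{x,\tau}}{q^2}\,P^{s-1}(a,x)
\qquad\text{and}\qquad
\sum_{\tau\ni\,\mathrm{color}(b)}\sum_x\frac{2Kg_{x,\tau}}{q}\cdot\frac1L\sum_{t=1}^{L}P_*^t(a,x),
\]
respectively. The first sum ranges over at most $q^3$ triples and the second over at most $q^2$, so both have expectation $O(q\log n)$. Every entry of $P_*$ is at most $1/q$, and hence so is every entry of $P_*^t$ for $t\ge1$. In both sums, therefore, the independent terms indexed by $(x,\tau)$ are at most $2KR/q^2=O(q\log n)$. The bound~\eqref{eq:chernoff} also holds for Poisson variables, with $B=1$. Applying it to the weights and then to the tokens bounds each load by $O(q\log^2 n)$ w.h.p.

By~\eqref{eq:mean} and Markov's inequality, $x$ becomes a $\tau$-hub of $u$ in one repetition with probability $O(M_*(u,x)\log n)$, independently over the pairs $(x,\tau)$. Only $q$ triples are relevant to an edge, so w.h.p.\ each repetition adds $O(q\log n)$ hubs to the exchange on that edge. The rest of (C) replays (B) backwards.
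\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:third}]
Consider a triangle of $H$ at the start of a phase. If it has a light vertex, it is reported once in (A), is not reported in (C), and is destroyed. If its vertices are heavy and it has a covered edge, it is reported once in (C), as in Theorem~\ref{th:main}, and is destroyed. Otherwise it is not reported and survives. By Lemma~\ref{le:progress}, w.h.p.\ $H$ is empty after $O(\log^3 n)$ phases. By Lemma~\ref{le:congestion}, each phase takes $\tilde{O}(n^{1/3})$ rounds.
\end{proof}

\section{Conclusion}\label{se:conclusion}

The known randomized bounds for Triangle Detection, Counting, and Enumeration follow, up to logarithmic factors, from the overlap of short walks started at adjacent vertices. Two questions remain. Can hubs be found deterministically by a comparably simple method? And can the method list larger cliques, where the adjacency lists of two vertices no longer contain all the edges needed?

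\end{document}
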